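\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{The regular ghost-free branes via the binary Darboux transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct flat and de Sitter 3-branes in five-dimensional gravity with a bulk scalar field by applying the binary Darboux transformation to the superpartner of the graviton equation. The earlier Darboux construction guarantees a finite Ricci scalar, but it allows a phantom field and infinite tidal forces. We prove that any number of dressings with positive constants gives a positive kinetic term in the whole bulk. This leads to explicit families with arbitrarily many parameters which extend smoothly through the horizon, localize gravity, and have all their Kaluza-Klein gravitons in closed form. For de Sitter branes the metric and the modes are elementary functions. We then prove that the method is complete if constants of both signs are allowed. Every regular ghost-free brane is a limit, uniformly up to the horizon, of regular ghost-free branes obtained from the vacuum by finitely many Darboux transformations, and these can be chosen to obey exactly the same jump conditions.
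\end{abstract}

\maketitle

\section{Introduction}

In article \cite{Yurov}, A.~V.~Yurov and V.~A.~Yurov applied the Darboux transformation (DT) to the brane model of \cite{Flanagan}. For one brane its action is
\begin{equation}
S=\int d^5X\sqrt{|g|}\left(\frac R2-\frac{(\nabla\phi)^2}{2}-V(\phi)\right)-\int d^4X\sqrt{|\tilde g|}\,\sigma(\phi),
\label{action}
\end{equation}
where $\tilde g$ is the induced metric and $\sigma$ is the tension. One looks for solutions
\begin{equation}
ds^2=dy^2+A(y)\left(-dt^2+e^{2Ht}d\bm\xi^2\right),\qquad \phi=\phi(y),
\label{metric}
\end{equation}
with a constant $H\ge0$. The method of \cite{Yurov} has three steps:
\newline
(i) one writes a Schr\"odinger equation in $y$ for the function $A^2$;
\newline
(ii) one dresses a solvable case, such as the Randall-Sundrum (RS) solution \cite{RS}, so that the new ground state has no zeros;
\newline
(iii) one reads $\phi$, $V$ and $\sigma$ from the field equations.

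The main result of \cite{Yurov} is that this procedure respects the jump conditions and keeps the Ricci scalar finite after any number of steps. Four problems remain. The dressed field may have $\dot\phi^2<0$. The dressed metric may be singular although $R$ is finite. (Both things do happen, see Nota Bene 1.) For $H>0$ and a noncompact bulk, a real field was obtained only with a growing warp factor, which does not localize gravity. Finally, the operator which the DT keeps solvable is an auxiliary one, and its spectrum is not that of the gravitons.

The last problem matters most, because a background alone is easy to produce. One can choose a superpotential \cite{DFGK,Flanagan}, choose the warp factor \cite{Csaki}, or use the linear equation for $A^{-1/2}$ \cite{Guerrero}. But the massive gravitons of such a background usually cannot be found in closed form. The solvable cases known to us are families with a few parameters. Among them are the vacuum branes \cite{RS,GS}, flat P\"oschl-Teller walls, which end in naked singularities \cite{singular}, and the de Sitter walls of Wang \cite{Wang}, which have analytic horizons for special values of a parameter. There are also the walls of Cveti\v c and Robnik \cite{CR} and of Landim et al. \cite{Landim}, where a solvable core is sewn to $AdS_5$ with a $C^1$ metric. Isospectral deformations have been used for the meson equations of AdS/QCD as well \cite{Vega}.

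So the question is how many branes are at once ghost-free, regular at the horizon and solvable in the graviton sector. We show that such branes are dense among all regular ghost-free ones, and that the DT produces them. We have not found in the literature either this statement or a dressing procedure which preserves the three properties to all orders. The result also gives a precise form to the expectation, stated at the end of \cite{Yurov}, that the DT should reach essentially all solvable models.

The idea is to dress $A^{-3/4}$ as a function of the conformal coordinate. This function solves the superpartner of the graviton equation, so every DT carries the whole Kaluza-Klein tower with it. We use the binary DT \cite{Salle,double}, normalized at the horizon. It contains a free constant $c$. For $c>0$ it has a monotonicity property which controls the kinetic term. For small $c$ of either sign it is close to the identity, and this leads to the density theorem.

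The article is organized as follows. Section II defines regular solutions and proves the positivity theorem. Sections III and IV give the explicit families for $H=0$ and $H>0$. Section V proves completeness and applies it to thick branes and to the orbifold. Section VI is the conclusion.

\section{Binary Darboux transformations and jump conditions}

Let $\chi=A^{-1/2}$ and $dz=\chi\,dy$. A prime denotes $d/dz$ and a dot denotes $d/dy$. The brane is at $z=z_0$, and the bulk consists of the region $z\ge z_0$ and its mirror image. The field equations and the jump conditions \cite{Flanagan,Yurov} become
\begin{equation}
\phi'^2=3\left(\frac{\chi''}{\chi}-H^2\right),\qquad V=\frac32\chi\chi''-6\chi'^2+\frac92H^2\chi^2,
\label{field}
\end{equation}
\begin{equation}
\sigma=6\chi'(z_0),\qquad \frac{d\sigma}{d\phi}=2\chi(z_0)\phi'(z_0).
\label{jump}
\end{equation}
The horizon is at $z=\infty$. To describe it we introduce a coordinate $x\in[0,x_0]$ and a function $N(x)$:
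\begin{equation}
x=\frac1z,\quad \chi=\frac{N}{x}\quad(H=0,\ z_0>0);\qquad\quad x=e^{-2Hz},\quad \chi=\frac{N}{\sqrt x}\quad(H>0).
\label{xN}
\end{equation}
Then (\ref{field}) reads
\begin{equation}
\phi_x^2=\frac{3N_{xx}}{N},\qquad
V=\begin{cases}\frac32x^2NN_{xx}-6(N-xN_x)^2,&H=0,\\[2pt]
6H^2\left[xNN_{xx}+4N_x(N-xN_x)\right],&H>0.\end{cases}
\label{fieldx}
\end{equation}
We call a solution {\em regular} if $N$ is infinitely differentiable on the closed interval $[0,x_0]$ and $N>0$, $N_{xx}>0$ there. A regular solution is thus ghost-free by definition. Multiplying $N$ by a constant only changes the unit of length.
\newline
\newline
{\bf Lemma 1}. For a regular solution $\phi$ is real, bounded and monotone, and $V$ is a smooth function of $\phi$. The metric and the field extend through $x=0$ as a smooth solution of the bulk equations.
\newline

{\em Proof}. By (\ref{fieldx}), $x\mapsto\phi$ is a diffeomorphism of closed intervals, which gives the first statement. The metric is $g=N^{-2}g^0$, where $g^0$ corresponds to $N=1$. For $H=0$, $g^0$ is the Poincar\'e patch of the unit $AdS_5$, and $x$ is a linear function of the embedding coordinates. It is smooth on all of $AdS_5$, with $\nabla_a\nabla_bx=xg^0_{ab}$ and $(\nabla x)^2=x^2$. For $H>0$, $g^0$ is the exterior of a light cone in Minkowski space, and $x=H^2X_aX^a$. Here $\nabla_a\nabla_bx=2H^2g^0_{ab}$ and $(\nabla x)^2=4H^2x$.

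Continue $N$ smoothly to small negative $x$ and define $\phi$ and $V$ there by (\ref{fieldx}). The identity
$$
R_{ab}=R^0_{ab}+\frac{3\nabla_a\nabla_bN}{N}+\left(\frac{\Box N}{N}-\frac{4(\nabla N)^2}{N^2}\right)g^0_{ab}
$$
gives $R_{ab}=\partial_a\phi\,\partial_b\phi+\frac23Vg_{ab}$ for both signs of $x$. These are the Einstein equations. The scalar equation follows from the Bianchi identity, since $d\phi\ne0$ on a dense set. $\square$
\newline

In particular, all polynomial curvature invariants are bounded in the bulk, and tidal forces stay finite at the horizon.
\newline
\newline
{\bf Nota Bene 1}. A finite $R$ is a much weaker property. The double dressing of the RS model in \cite{Yurov} contains, for $y>0$, the solutions
$$
A^{-2}=\mu_2\cosh\mu_2\bar y-\mu_1\tanh\mu_1\bar y\,\sinh\mu_2\bar y,\qquad \bar y=y-y_1,\quad y_1>0,\quad \mu_2>\mu_1>0.
$$
Here $\dot\phi^2=\frac34\,d^2(\log A^{-2})/dy^2$. At $\bar y=0$ this equals $\frac34(\mu_2^2-2\mu_1^2)$, so the field is a phantom if $\mu_2<\sqrt2\mu_1$. At large $y$ we have $\dot\phi^2\propto e^{-2\mu_1y}$ and $A\propto e^{-\mu_2y/2}$. A radial light ray, with $k^y=A^{-1/2}$, reaches $y=\infty$ at a finite affine parameter, and $R_{ab}k^ak^b=\dot\phi^2/A$ diverges there if $\mu_2>4\mu_1$. Singularities of this kind were noted for other walls in \cite{Wang}.
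\newline

Now we pass to the Schr\"odinger equation. Put
\begin{equation}
\psi=\chi^{3/2},\qquad w=\frac{\psi'}{\psi},\qquad U=\frac{\psi''}{\psi}=\frac94H^2+q .
\label{psi}
\end{equation}
A graviton of mass $m$ obeys $-\Psi''+(w^2-w')\Psi=m^2\Psi$, with $\Psi'+w\Psi=0$ on the brane \cite{DFGK,Csaki,Wang}. The zero mode is $\Psi=1/\psi$. By (\ref{xN}) it is normalizable for every regular solution. For $m\neq0$ the standard substitution $\Psi=F'-wF$ gives $\Psi'+w\Psi=-m^2F$ and the equivalent problem
\begin{equation}
-F''+UF=m^2F,\qquad F(z_0)=0 .
\label{schr}
\end{equation}
The function $\psi$ solves the differential equation in (\ref{schr}) with $m=0$. Conversely, every positive solution with $m=0$ defines a metric, and its kinetic term is
\begin{equation}
\phi'^2=\frac23\left(U+2q-w^2\right).
\label{kin}
\end{equation}

Let us recall the binary DT \cite{Salle,double}. Suppose that $q$ is integrable on $[z_0,\infty)$. For $\gamma>0$ let $f=f_\gamma$ be the Jost solution,
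$$
f''=(q+\gamma^2)f,\qquad e^{\gamma z}f\to1\quad(z\to\infty).
$$
For solutions $E,F$ of the equation in (\ref{schr}) with different eigenvalues put
$$
J[E,F]=\frac{EF'-E'F}{m_F^2-m_E^2}.
$$
Then $J'=-EF$, and $J=\int_z^\infty EF$ if the Wronskian vanishes at infinity. We use the integral to define $J[f,f]$. The transformation is
\begin{equation}
\tau=1-c\int_z^\infty f^2,\qquad \tilde q=q-2(\log\tau)'',\qquad \tilde F=F+\frac{cf}{\tau}J[f,F].
\label{dt}
\end{equation}
The function $\tilde F$ solves the equation with the potential $\tilde q$ and the same $m^2$. We call the transformation {\em admissible} if $\tau(z_0)>0$. Since $\tau$ is monotone and tends to 1, it is then bounded away from zero. Differentiating (\ref{dt}) gives $\tilde F'+(\tau'/\tau)\tilde F=F'+cf'J[f,F]/\tau$. It follows that the Wronskian of two zero-energy solutions is preserved (we always have $\gamma\ne3H/2$), and that
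$$
J[\tilde E,\tilde F]=J[E,F]+\frac c\tau J[f,E]\,J[f,F].
$$
This is one step of Gaussian elimination. Hence $n$ successive transformations with parameters $(\gamma_i,c_i)$ give
\begin{equation}
q^{(n)}=q-2\left(\log\det(1-CG)\right)'',\qquad
F^{(n)}=F+\sum_{i,j}f_i\left[(C^{-1}-G)^{-1}\right]_{ij}J[f_j,F],
\label{crum}
\end{equation}
where $f_i$ are the Jost solutions of the initial potential, $C={\rm diag}(c_i)$ and $G_{ij}=\int_z^\infty f_if_j$. The function $\tau$ of each step is a ratio of consecutive leading minors of $1-CG$. Since $G$ is a Gram matrix, all steps are admissible if
\begin{equation}
c_i>0,\qquad \sum_ic_iG_{ii}(z_0)<1 .
\label{adm}
\end{equation}
The new metric is given by $\psi^{(n)}$, and the tension by (\ref{jump}). The next theorem controls the sign of (\ref{kin}).
\newline
\newline
{\bf Theorem 1}. Let $q$ be smooth and integrable, with $q\ge0$ and $q'\le0$. Let $\psi>0$ be a zero-energy solution with $\phi'^2\ge0$. Apply an admissible transformation (\ref{dt}) with $\gamma>3H/2$ and $c>0$. Then, for all $z\ge z_0$,
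$$
\tilde q>q,\qquad \tilde q\,'<0,\qquad \tilde\psi>\psi,\qquad \tilde\phi'^2>0 .
$$
In particular, the new solution again satisfies the hypotheses.
\newline

{\em Proof}. We have $f>0$ and $f'<0$ near infinity. Since $q+\gamma^2>0$, the function $f$ is positive, decreasing and convex on the whole half-line. These three properties pass to sums, products and integrals $\int_z^\infty$. So they hold for $f^2$, for $1-\tau$, for $1/\tau=\sum_j(1-\tau)^j$, and for $\theta=\tau'/\tau=cf^2/\tau$, with $\theta'<0<\theta''$. As $\tilde q=q-2\theta'$, the first two inequalities follow.

Since $q\to0$, both $\psi$ and $\psi'$ are $O(e^{(3H/2+\epsilon)z})$ for every $\epsilon>0$. Hence $J[f,\psi]=\int_z^\infty f\psi>0$, and $\tilde\psi>\psi$. The Wronskian $W=\psi\tilde\psi'-\psi'\tilde\psi$ is $O(e^{(3H-2\gamma+2\epsilon)z})$, so it vanishes at infinity. Also $W'=(\tilde q-q)\psi\tilde\psi>0$. Therefore $W<0$, and by (\ref{kin})
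$$
\tilde w<w\le\sqrt{U+2q}<\sqrt{\tilde U+2\tilde q}.
$$
It remains to bound $\tilde w$ from below. Suppose that $\tilde w(z_1)<-\tilde U(z_1)^{1/2}$ at some point. For $z\ge z_1$ we have $\tilde w'=\tilde U-\tilde w^2\le\tilde U(z_1)-\tilde w^2$. Then $\tilde w$ reaches $-\infty$ at a finite $z$, which contradicts $\tilde\psi>0$. So $\tilde w\ge-\tilde U^{1/2}>-(\tilde U+2\tilde q)^{1/2}$. The two bounds and (\ref{kin}) give $\tilde\phi'^2>0$. $\square$

\section{Multiple dressing of the RS brane}

Let $H=0$. The RS solution $\chi=z$ has $q=3/(4z^2)$. We start from a more general zero-energy solution of the same equation,
\begin{equation}
\psi=z^{3/2}+bz^{-1/2},\qquad b>0 .
\label{seed}
\end{equation}
It is regular, because
$$
N=(1+bx^2)^{2/3},\qquad N_{xx}=\frac{4b\,(3+bx^2)}{9\,(1+bx^2)^{4/3}}>0 .
$$
The Jost solutions are Macdonald functions, and
\begin{equation}
f_i=\sqrt{\frac{2\gamma_iz}{\pi}}\,K_1(\gamma_iz),\qquad
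G_{ii}=\frac{\gamma_iz^2}{\pi}\left(K_0K_2-K_1^2\right)(\gamma_iz).
\label{mac}
\end{equation}
All other quantities in (\ref{crum}) are Wronskians.
\newline
\newline
{\bf Theorem 2}. Take any $n$, any $b>0$, any distinct $\gamma_1,\dots,\gamma_n>0$ and any $c_i$ obeying (\ref{adm}). Then (\ref{crum}), applied to (\ref{seed}), gives a regular flat brane with $V\to-6$ at the horizon. Its massive gravitons are obtained from (\ref{crum}) with $F=\sqrt z\,Z_1(mz)$, where $Z_1$ is a cylinder function of order one.
\newline

{\em Proof}. Theorem 1, used $n$ times, gives $N>0$ and $N_{xx}>0$ for $x>0$. The difference $\psi^{(n)}-\psi$ and all its derivatives decrease exponentially in $z=1/x$. So the new $N$ is smooth at $x=0$ and has the same Taylor series there as the old one. In particular $N(0)=1$ and $N_{xx}(0)=4b/3>0$. $\square$
\newline

The function $\chi$ is strictly convex and tends to infinity. By (\ref{jump}), the tension is positive whenever the brane is placed to the right of the minimum of $\chi$. This holds, for example, if $b<3z_0^2$ and the $c_i$ are small.

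\section{The branes with cosmological expansion}

For $H>0$ the same transformation applies, and the result is simpler. We start from the vacuum wall in a flat bulk \cite{VIS}, for which $q=0$ and $\psi=e^{3Hz/2}$. Smoothness in $x$ suggests the choice $\gamma_i=n_iH$ with positive integers $n_i$, so that $f_i=x^{n_i/2}$. The dressed potentials are of Bargmann type \cite{Bargmann}. Define the polynomial in $x$
\begin{equation}
T(x;k)=\det\left(\delta_{ij}-\frac{k+n_i}{k-n_i}\;\frac{c_i\,x^{n_i}}{H(n_i+n_j)}\right),
\label{T}
\end{equation}
so that $T(x;\infty)=\det(1-CG)$. For $F=e^{kHz}$ we have $J[f_i,F]=f_iF/[H(n_i-k)]$. We insert this in (\ref{crum}), and use the determinant of a rank-one perturbation together with the identity
$$
\frac1{n_i+n_j}-\frac1{n_i-k}=\frac{k+n_j}{(k-n_i)(n_i+n_j)} .
$$
The result is
\begin{equation}
F^{(n)}=e^{kHz}\,\frac{T(x;k)}{T(x;\infty)},\quad m^2=H^2\left(\frac94-k^2\right);\qquad\quad
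N^{3/2}=\frac{T(x;3/2)}{T(x;\infty)} .
\label{dS}
\end{equation}
\newline
{\bf Theorem 3}. Take any integers $2=n_1<n_2<\dots<n_n$ and any $c_i>0$ with $\sum_ic_ix_0^{n_i}/n_i<2H$. Then (\ref{dS}) is a regular de Sitter brane, and it is analytic at the horizon.
\newline

{\em Proof}. The condition on $c_i$ is (\ref{adm}), and all $\gamma_i$ exceed $3H/2$. Theorem 1 gives $N>0$ and $N_{xx}>0$ for $x>0$. The function $N^{3/2}$ is rational, and $N^{3/2}=1+2c_1x^2/H+O(x^3)$. So $N$ is analytic at $x=0$, with $N_{xx}(0)>0$. $\square$
\newline

Thus the DT does give an expanding brane with a real field and localized gravity, without a second brane and without cutting the bulk. Since $q^{(n)}>0$, there are no massive gravitons below $m^2=9H^2/4$.

For example, one dressing with $c_1=4H$ gives, for any $z_0>0$,
$$
\chi=e^{Hz}\left(4\coth2Hz-3\right)^{2/3},\qquad q=\frac{8H^2}{\sinh^22Hz},\qquad F\propto e^{kHz}\left(2\coth2Hz-k\right).
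$$
The tension is positive if $\coth2Hz_0<(3+\sqrt{37})/8$.

\section{Completeness of the method}

Positive constants $c_i$ give only decreasing potentials. We now allow both signs and show that the dressings approximate every regular solution.

Let a regular solution be given. We mark it by an asterisk and take $N_*(0)=1$. If $H=0$, the shift $z\to z+a$ with $a>0$ replaces $x$ by $x/(1+ax)$ and $N$ by $N/(1+ax)$. It preserves regularity and lowers $N_x(0)$ by $a$. So we may assume that the slope of $N_*$ at $x=0$ is $-\ell$, with $\ell>0$. We define the initial potential by
\begin{equation}
q_0=\frac{3}{4z^2}-2(\log g)'',\quad g=\sqrt z\,I_1(z/\ell)\quad(H=0);\qquad\quad q_0=0\quad(H>0).
\label{q0}
\end{equation}
For $H=0$ this is the RS potential after one ordinary DT. Its solutions are $F'-(g'/g)F$, where $F$ solves the RS equation.

Put $\gamma_0=H$ if $H>0$, and fix any $\gamma_0>0$ if $H=0$. From now on every $\gamma$ is a positive integer multiple of $\gamma_0$. Let $\mathcal D$ be the set of potentials obtained from $q_0$ by finitely many admissible transformations (\ref{dt}) with real $c$. For $q\in\mathcal D$ the metric and all graviton modes are finite expressions in Bessel functions ($H=0$) or in elementary functions ($H>0$).
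\newline
\newline
{\bf Theorem 4}. For every regular solution and every integer $r\ge1$ there is a sequence of regular solutions with $q_j\in\mathcal D$ such that:
\newline
(a) $N_j\to N_*$ in $C^2[0,x_0]$, $q_j\to q_*$ uniformly, and $\chi_j\to\chi_*$ in $C^{r+1}$ on bounded intervals of $z$;
\newline
(b) $\chi_j$ and its first $r+1$ derivatives coincide with those of $\chi_*$ at $z=z_0$.
\newline

By (a) and (\ref{fieldx}), the functions $\phi$, $V$ and $R$ converge uniformly in the whole bulk, horizon included. By (b) and (\ref{jump}), all members of the sequence obey the jump conditions with the original $\sigma(\phi)$. The proof occupies the next three subsections.

\subsection{The space of potentials}

Put $\varpi=z^{17/4}$ for $H=0$ and $\varpi=x^{-9/4}$ for $H>0$. Let $Y$ be the real Hilbert space with the norm
$$
\|u\|^2=\sum_{i=0}^r\int_{z_0}^\infty\left(\varpi\,\partial_z^iu\right)^2dz .
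$$
By the Sobolev inequality, $|\varpi\,\partial_z^iu|\le{\rm const}\,\|u\|$ for $i<r$. We set $X=Y$ for $H=0$, and $X={\rm span}(x,x^2)\oplus Y$, an orthogonal sum, for $H>0$. The potentials will belong to the affine Hilbert space $\mathcal P=q_0+X$.

For $M=N^{3/2}$ the equation $\psi''=U\psi$ becomes
\begin{equation}
xM_{xx}-\nu M_x=QM,\qquad
(\nu,Q)=\begin{cases}\left(1,\ z^3\left[q-3/(4z^2)\right]\right),&H=0,\\ \left(1/2,\ q/(4H^2x)\right),&H>0.\end{cases}
\label{M}
\end{equation}
The function $Q_*$ is smooth on $[0,x_0]$. For $H>0$ this already shows that $q_*\in\mathcal P$. For $H=0$ we have $M_*=1-3\ell x/2+O(x^2)$, and (\ref{M}) gives
\begin{equation}
Q_*=\frac32\ell+\frac94\ell^2x+O(x^2).
\label{Qstar}
\end{equation}
The function $g'/g$ has an asymptotic series in $1/z$ which may be differentiated, so it is smooth in $x$. Its Riccati equation gives $g'/g=1/\ell+\frac38\ell x^2+\frac38\ell^2x^3+O(x^4)$. Hence the function $Q$ of $q_0$ has the same expansion (\ref{Qstar}). So $q_*-q_0$ is $x^5$ times a smooth function of $x$, and again $q_*\in\mathcal P$.
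\newline
\newline
{\bf Lemma 2}. There is a continuous map $q\mapsto M[q]$ from $\mathcal P$ to $C^2[0,x_0]$ such that $M[q]$ solves (\ref{M}) and $M[q_*]=M_*$. If $q\in\mathcal D\cap\mathcal P$, then $M[q]$ is smooth on $[0,x_0]$.
\newline

{\em Proof}. For $q\in\mathcal P$ we have $Q=Q_0+Q_1x+x^{5/4}v$, where $Q_0$, $Q_1$ and the bounded function $v$ depend continuously on $q$. Put $p=1-Q_0x/\nu+p_2x^2$. For $H>0$ we take $p_2=Q_1-2Q_0^2$. For $H=0$ we have $Q_1=Q_0^2$ by (\ref{Qstar}), and we take $p_2$ from the Taylor series of $M_*$. In both cases $\Sigma=Qp-xp_{xx}+\nu p_x$ is $O(x^{5/4})$. We define $M[q]=p+\rho$ by
$$
\rho=\mathcal K(Q\rho+\Sigma),\qquad (\mathcal Ku)(x)=\int_0^xs^{\nu}\int_0^s\eta^{-\nu-1}u(\eta)\,d\eta\,ds .
$$
The operator $\mathcal K$ is positive, and $\mathcal Kx^\beta=x^{\beta+1}/[(\beta+1)(\beta-\nu)]$ for $\beta\ge5/4$. So the iteration series converges, uniformly on bounded sets of $q$. It gives
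\begin{equation}
\rho=O(x^{9/4}),\qquad \rho_x=O(x^{5/4}),\qquad \rho_{xx}=O(x^{1/4}),
\label{rho}
\end{equation}
with continuous dependence on $q$ in the corresponding weighted uniform norms.

A second solution of (\ref{M}) behaves as $x^{1+\nu}$. Hence $M[q]$ is the only solution of the form $p+O(x^{9/4})$. The Taylor expansion of (\ref{M}) then shows that $M[q_*]=M_*$. For $H>0$ and $q\in\mathcal D$ it shows in the same way that $M[q]$ is the rational function in (\ref{dS}).

For $H=0$, the zero-energy solutions for $q_0$ are obtained by applying $\partial_z-g'/g$ to combinations of $z^{3/2}$ and $z^{-1/2}$. Each of them is $z^{3/2}$ times a smooth function of $x$. A transformation (\ref{dt}) preserves Wronskians, so it maps the zero-energy solutions onto all those of the new potential. It changes them by terms which decrease exponentially with all derivatives. So all solutions of (\ref{M}) are smooth when $q\in\mathcal D$. $\square$
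\newline
\newline
{\bf Lemma 3}. For fixed $\gamma$, the admissible pairs $(q,c)$ form an open subset of $\mathcal P\times\mathbb R$. On this set $\tilde q=q-2c\,\Theta(q,c)$, where $\Theta$ is continuous with values in $X$, and $\Theta(q,0)=(f_\gamma^2)'$. If $\gamma\ge3H$, the values of $\Theta$ lie in $Y$. In particular, $\mathcal D\subset\mathcal P$.
\newline

{\em Proof}. The function $h=e^{\gamma z}f$ solves the Volterra equation
\begin{equation}
h(z)=1+\int_z^\infty\frac{1-e^{-2\gamma(s-z)}}{2\gamma}\,q(s)h(s)\,ds .
\label{volterra}
\end{equation}
So $h$ depends continuously on $q\in L^1$ in the uniform norm. Moreover,
\begin{equation}
h'=-\int_z^\infty e^{-2\gamma(s-z)}qh\,ds,\qquad h''=2\gamma h'+qh .
\label{hprime}
\end{equation}
Let $C_b^{r+1}$ be the space of functions whose $z$-derivatives of orders $0,\dots,r+1$ are bounded and continuous. For $H=0$ let $\mathcal B=C_b^{r+1}$. For $H>0$ let $\mathcal B$ consist of the functions $a_0+a_1x+x^2v$ with $v\in C_b^{r+1}$, normed by $|a_0|+|a_1|+\|v\|$. In both cases $\mathcal B$ is a Banach algebra, in which the functions bounded away from zero are invertible.

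We claim that $h\in\mathcal B$ depends continuously on $q\in\mathcal P$. For $H=0$ this follows from (\ref{hprime}). For $H>0$ write $q=q_1x+O(x^2)$. Then (\ref{volterra}) gives $h=1+O(x)$, and a second substitution gives $h=1+q_1x/[4H(H+\gamma)]+O(x^2)$. By (\ref{hprime}), the first $r+1$ derivatives of the remainder are also $O(x^2)$. Each of these steps is continuous in $q$.

Therefore $\tau=1-ce^{-2\gamma z}\int_0^\infty e^{-2\gamma s}h^2(z+s)\,ds$ and $h^2/\tau$ are continuous functions of $(q,c)$ with values in $\mathcal B$. Finally, $\Theta=(e^{-2\gamma z}h^2/\tau)'$. The map $v\mapsto(e^{-2\gamma z}v)'$ is bounded from $\mathcal B$ to $X$, and to $Y$ if $\gamma\ge3H$. $\square$

\subsection{The squares of the Jost solutions}

By Lemma 3, a small DT moves the potential in the direction $(f_\gamma^2)'$. We need to know that there are enough of these directions. Completeness of squared solutions is a classical theme which goes back to Borg \cite{Borg}. We prove the version needed here, using the representation of $h$ from \cite{DT}.
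\newline
\newline
{\bf Lemma 4}. Let $q\in\mathcal P$. The functions $(f_\gamma^2)'$ with $\gamma\ge3H$ span a dense subspace of $Y$. The functions $(f_\gamma^2)'$ with all $\gamma$ span a dense subspace of $X$.
\newline

{\em Proof}. Let $\mathcal A$ be the Banach algebra of bounded functions on $[z_0,\infty)$ whose first derivative lies in the Sobolev space $W^{r,2}$. Since $q\in L^1\cap W^{r,2}$, the operators $(S_av)(z)=\int_{z+a}^\infty qv$ are bounded on $\mathcal A$ uniformly in $a\ge0$, and are strongly continuous in $a$. Equation (\ref{volterra}) can be written as $h=1+\int_0^\infty e^{-2\gamma a}S_ah\,da$. Define $B(s)\in\mathcal A$ by
$$
B(s)=S_s1+\int_0^sS_{s-a}B(a)\,da .
$$
Iteration shows that $\|B(s)\|$ grows at most exponentially. For large $\gamma$ the function $1+\int_0^\infty B(s)e^{-2\gamma s}ds$ then solves (\ref{volterra}), and so equals $h$. Squaring it, we get
$$
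f_\gamma^2=\Lambda e^{-2\gamma z},\qquad (\Lambda u)(z)=u(z)+\int_0^\infty B_2(s)(z)\,u(z+s)\,ds,
$$
where $B_2(s)=2B(s)+\int_0^sB(a)B(s-a)\,da$. For some constant $\kappa$ we have $\|B_2(s)\|\le\kappa e^{\kappa s}$.

Let $Z$ be the Hilbert space of functions with $e^{\alpha z}\partial_z^iu\in L^2$ for $i\le r+1$. Elements of $\mathcal A$ are bounded multipliers of $Z$, and the shift by $s$ has norm at most $e^{-\alpha s}$ on $Z$. Hence $\|\Lambda-1\|\le{\rm const}/(\alpha-\kappa)$. The constant does not depend on $\alpha$, because $e^{2\alpha z}u(z)^2\le2\int_z^\infty e^{2\alpha s}|uu'|\,ds$. We fix $\alpha>5H$ so large that $\Lambda$ is invertible on $Z$.

Take $n_0$ with $2n_0\gamma_0>\alpha$ and put $\eta=e^{-2\gamma_0z}$. The smooth functions which vanish for large $z$ are dense in $Z$. If $u$ is such a function, then $u/\eta^{n_0}$ is smooth in $\eta$ up to $\eta=0$, and is a $C^{r+1}$ limit of polynomials in $\eta$. So the powers $\eta^n$ with $n\ge n_0$ span a dense subspace of $Z$. The same is then true of their images $f^2_{n\gamma_0}$ under $\Lambda$. The map $d/dz:Z\to Y$ is bounded, and its range contains all smooth functions which vanish for large $z$. This proves the first statement.

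For $H>0$ it remains to note that $(f_{2H}^2)'=-4Hx^2$ modulo $Y$, and $(f_H^2)'=-2Hx$ modulo $x^2$ and $Y$. $\square$

\subsection{Proof of Theorem 4}

{\em The set $\mathcal D$ is dense in $\mathcal P$.} We use the theorem of Stechkin and Edelstein \cite{nearest}: for a nonempty closed subset of a uniformly convex Banach space, the points which have a nearest point in this subset are dense in the space.

Suppose that the closure $\overline{\mathcal D}$ is not all of $\mathcal P$. Then some $\hat q\notin\overline{\mathcal D}$ has a nearest point $q\in\overline{\mathcal D}$. By Lemma 3, admissible transformations map $\overline{\mathcal D}$ into itself. So the curve $q-2c\,\Theta(q,c)$ lies in $\overline{\mathcal D}$ for small $c$ of both signs. Its distance from $\hat q$ is minimal at $c=0$. Hence $\hat q-q$ is orthogonal to $(f_\gamma^2)'$, for every $\gamma$. Lemma 4 gives $\hat q=q$, a contradiction.

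{\em The data on the brane can be matched exactly.} For $q$ near $q_*$ the function $M[q]$ is positive. Let $\psi$ and $w$ correspond to it, and put
$$
\mathcal J(q)=\left(w,\ q,\ q',\ \dots,\ \partial_z^{r-1}q\right)\Big|_{z=z_0}\in\mathbb R^{r+1}.
$$
This map is continuous. If $q=q_*+u$ with $u\in Y$, then $q$ and $q_*$ have the same polynomial $p$. By (\ref{rho}), the Wronskian of $\psi$ and $\psi_*$ vanishes at infinity: it is $O(x^{1/4})$ for $H=0$ and $O(x^{3/4})$ for $H>0$. Therefore
$$
\psi\psi_*\,(w-w_*)\big|_{z_0}=-\int_{z_0}^\infty u\,\psi\psi_*\,dz .
$$
Here $\psi_*^2/\varpi\in L^2$, and $\psi/\psi_*\to1$ uniformly as $u\to0$. So $\mathcal J(q_*+u)=\mathcal J(q_*)+Lu+o(\|u\|)$. The components of $Lu$ are $-\psi_*(z_0)^{-2}\int u\psi_*^2\,dz$ and the derivatives of $u$ at $z_0$ of orders $0,\dots,r-1$. These are linearly independent bounded functionals on $Y$. By Lemma 4 we can choose $\gamma_1,\dots,\gamma_{r+1}\ge3H$ such that the vectors $L(f_{\gamma_i}^2)'$, computed for $q_*$, form a basis of $\mathbb R^{r+1}$.

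Let $\Phi(q,\bm c)$ be the result of the $r+1$ transformations $(\gamma_i,c_i)$ applied to $q$. By Lemma 3, $\Phi$ is continuous near $(q_*,0)$, and
$$
\mathcal J(\Phi(q_*,\bm c))=\mathcal J(q_*)+\Gamma\bm c+o(|\bm c|)
$$
with an invertible matrix $\Gamma$. Consider the map
$$
\bm c\mapsto\bm c-\Gamma^{-1}\left[\mathcal J(\Phi(q,\bm c))-\mathcal J(q_*)\right].
$$
For $q=q_*$ and small $\epsilon$ it sends the ball $|\bm c|\le\epsilon$ into the ball of radius $\epsilon/2$. The ball is compact, so for $q\in\mathcal D$ close enough to $q_*$ the map still sends it into itself. Brouwer's theorem gives a fixed point $\bm c$. The potential $\Phi(q,\bm c)$ lies in $\mathcal D$ and has the same value of $\mathcal J$ as $q_*$. Letting $\epsilon\to0$ and $q\to q_*$, we obtain $q_j\in\mathcal D$ with $q_j\to q_*$ in $\mathcal P$ and $\mathcal J(q_j)=\mathcal J(q_*)$.

{\em The approximating solutions are regular.} By Lemma 2, the functions $N_j=M[q_j]^{2/3}$ are smooth for large $j$ and converge to $N_*$ in $C^2[0,x_0]$. Both $N_*$ and its second derivative have positive minima on this interval, so $N_j$ is regular for large $j$. The convergence in $C^{r+1}$ on bounded intervals follows from $\psi_j''=U_j\psi_j$. Finally, we multiply $\psi_j$ by a constant, which tends to 1, so that $\psi_j(z_0)=\psi_*(z_0)$. The equality $\mathcal J(q_j)=\mathcal J(q_*)$ and the differential equation then give (b). $\square$

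\subsection{Thick branes and the orbifold model}

Theorem 4 has three direct consequences.
\newline

1) Let the given regular solution be a thick brane, so that $\chi_*$ is smooth and even about $z_0$. An example with $H=0$ is $\chi_*=\sqrt{1+(z-z_0)^2}$. Take $r\ge2$, and continue $\chi_j$ as an even function and $\phi_j-\phi_j(z_0)$ as an odd one. By (b) the metric is of class $C^{r+1}$, and no source is needed at $z_0$. Thus every such thick brane is a limit of ghost-free thick branes with two regular horizons, with any prescribed finite smoothness at the centre, and with gravitons in closed form on each side. In the solvable models of \cite{CR,Landim} only $\chi$ and $\chi'$ are matched at the seams.
\newline

2) Consider any smooth solution on the orbifold $z_0\le z\le z_1$ with $\phi'^2>0$. Its function $N$ can be continued from $[x_1,x_0]$ to a regular one on $[0,x_0]$. Indeed, continue $N_{xx}$ as a smooth positive function with a high narrow peak just to the left of $x_1$. As $x$ decreases, the slope of $N$ becomes negative before $N$ can reach zero. So Theorem 4 applies. The nonzero values of $m^2$ are the eigenvalues of (\ref{schr}) with $F=0$ at both ends. By the min-max principle they change by at most $\sup|q_j-q_*|$. Hence the whole Kaluza-Klein tower is approximated, uniformly in the level number. The tension of the first brane is reproduced exactly, and that of the second in the limit.
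\newline

3) Every positive $N\in C^2[0,x_0]$ with $N_{xx}\ge0$ is a $C^2$ limit of regular ones: it is enough to approximate $N_{xx}$ uniformly by smooth positive functions. Conversely, the inequality $N_{xx}\ge0$ survives in a $C^2$ limit. So, among the positive functions $N$, the $C^2$ closure of the regular Darboux solutions is exactly the set of all ghost-free solutions of class $C^2[0,x_0]$.

\section{Conclusion}

The Darboux construction of \cite{Yurov} guaranteed a finite Ricci scalar. After the change of operator and of transformation made here, the dressing gives a real scalar field, a smooth horizon, localized gravity and closed formulas for all gravitons. This holds for any number of steps, with or without cosmological expansion (Theorems 1--3). The dressed solutions are dense among all regular ones, with the jump conditions kept exactly (Theorem 4). Consequently, any non-strict inequality between quantities which are continuous in the sense of Theorem 4 holds for all regular branes as soon as it holds for the dressed ones.

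Some limitations remain. As in \cite{Yurov}, the bulk potential is a result of the construction and is in general known in parametric form. In Theorem 4 it is approximated, not kept fixed, and the proof gives no bound on the number of dressings. Lemma 1 concerns a neighbourhood of the horizon. What happens far behind it depends on how $V$ is continued beyond the range of $\phi$ in the bulk. Finally, we have solved only the tensor perturbations. The scalar ones depend also on $d^2\sigma/d\phi^2$, and their stability needs a separate study.

\end{document}
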